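\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\ass}[1]{\stackrel{#1}{\longleftrightarrow}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the Lenard-Magri theorem\\ for non-local Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
De Sole and Kac proved that, under two orthogonality conditions, a finite Lenard-Magri sequence for compatible non-local Poisson structures extends to an infinite one. We give a short, self-contained proof of their theorem in full generality. It uses one formula for the Lie derivative of a Poisson structure, and it needs no Dirac structures, Nijenhuis relations or minimal fractional decompositions.
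\end{abstract}

\section{Introduction}
\label{sec:1}

The Lenard-Magri scheme \cite{Mag78} builds an integrable hierarchy out of two compatible Poisson structures $H$ and $K$. De Sole and Kac \cite{DSK12a,DSK12b,DSK13} extended it to non-local structures, given by rational matrix pseudodifferential operators. Their theorem \cite[Thm.2.11]{DSK12b}, on which the applications in that paper rest, gives conditions for a finite sequence
$$
\tint 0\ass{H}P_0\ass{K}\tint h_0\ass{H}\dots\ass{H}P_N\ass{K}\tint h_N
$$
to have an infinite continuation. It also states that the $\tint h_n$ are in involution, and it restricts the commutators $[P_m,P_n]$. We reprove it as Theorem \ref{thm:main}, with the same hypotheses and conclusions.

The difficulty is to show that each vector $\xi_n$ produced by the recursion is a variational derivative. The original proof uses minimal fractional decompositions \cite{CDSK14} to pass from $H$ and $K$ to a pair of Dirac structures \cite[Thms.6.12, 6.17]{DSK13}. It then applies Dorfman's theory of such pairs \cite{Dor93,BDSK09}, and the exactness of the variational complex over a normal extension. We know of no other proof of the general statement.

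We argue directly. In Section \ref{sec:2} we read off from the Jacobi identity that
\begin{equation}\label{eq:intro}
\mc L_PH=H(D_\xi^*-D_\xi)H\qquad\text{whenever }\ \xi\ass{H}P\,,
\end{equation}
where $\mc L_P$ is the Lie derivative and $D_\xi$ is the Fr\'echet derivative. In Section \ref{sec:3} we show that the orthogonality conditions provide a common denominator for $H$ and $K$ whose image contains $\xi_n$. Formula \eqref{eq:intro} can then be applied to $H$, $K$ and $H+K$, and one subtraction gives $D_{\xi_{n+1}}=D_{\xi_{n+1}}^*$. The densities $h_n$ are given by an explicit Taylor series. At the end of Section \ref{sec:3} an example shows that the step with the common denominator cannot be skipped.

Several ingredients come from earlier work. For local structures, \eqref{eq:intro} belongs to the classical theory, see \cite{Dor93,Olv93}. The closest predecessor of our argument is Wang's paper \cite{Wan09}, which already replaces Dirac structures by Lie derivatives (see Lemmas 2 and 3 there). It treats a weakly non-local Hamiltonian operator and a weakly non-local symplectic operator whose product is assumed to be Nijenhuis. The operators $D_{A,F}$ used below appear in Carpentier's work on rational recursion operators \cite{Car17}, and an operator form of the Jacobi identity like ours appears for difference operators in \cite[Thm.1]{CMW18}. Lemma \ref{lem:lenard} is Lenard's argument, and its use with orthogonality conditions to solve the recursion is taken from \cite{BDSK09,DSK12a}. Lemma \ref{lem:exact} combines the Taylor homomorphism with the usual homotopy formula \cite{Olv93}. Lemma \ref{lem:perp} is a matrix version of the familiar construction of an operator with prescribed kernel. What we add is the short derivation of \eqref{eq:intro} for all rational $H$, and the common denominator argument.

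\section{Non-local Poisson structures}
\label{sec:2}

\subsection{Fields of differential functions}
\label{sec:2.1}

Let $\mb F$ be a field of characteristic $0$. Throughout, $\mc V$ is a \emph{field of differential functions} in $u_1,\dots,u_\ell$. Thus $\mc V$ is a field with a derivation $\partial$, containing the differential polynomials over $\mb F$ in the $u_i$. It carries commuting derivations $\partial/\partial u_i^{(n)}$, $n\in\mb Z_+$, which extend the partial derivatives. All but finitely many of them vanish on any given element, and
\begin{equation}\label{eq:comm}
\Big[\frac{\partial}{\partial u_i^{(n)}},\partial\Big]=\frac{\partial}{\partial u_i^{(n-1)}}
\qquad(\text{zero for }n=0)\,.
\end{equation}
Let $\mc C=\Ker\partial$, and let $\tint:\mc V\to\mc V/\partial\mc V$ be the quotient map. Orthogonality in $\mc V^\ell$ refers to the pairing $\tint\xi\cdot P$.

By an \emph{operator} we mean an element $S$ of $\Mat_{\ell\times\ell}\mc V((\partial^{-1}))$. We write $S(\lambda)$ for its symbol and $S^*$ for its adjoint, and we call it \emph{non-degenerate} if it is invertible. \emph{Differential operators} are the elements of $\Mat_{\ell\times\ell}\mc V[\partial]$. They act on $\mc V^\ell$, and $\tint F\cdot AG=\tint A^*F\cdot G$. The standard basis of $\mc V^\ell$ is $e_1,\dots,e_\ell$.

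For $P,F\in\mc V^\ell$ and a differential operator $A=\sum_sA_s\partial^s$, put
\begin{gather*}
X_P=\sum_{l,n}P_l^{(n)}\frac{\partial}{\partial u_l^{(n)}}\,,\qquad
(D_F)_{kl}=\sum_n\frac{\partial F_k}{\partial u_l^{(n)}}\partial^n\,,\\
(D_{A,F})_{kl}=\sum_{j,s,n}\frac{\partial (A_s)_{kj}}{\partial u_l^{(n)}}F_j^{(s)}\partial^n\,.
\end{gather*}
The derivation $X_P$ commutes with $\partial$, so it acts coefficientwise as a derivation on operators. We have $X_P(F)=D_FP$, and the Lie bracket on $\mc V^\ell$ is $[P,Q]=D_QP-D_PQ$. By \eqref{eq:comm} and the Leibniz rule,
\begin{equation}\label{eq:frechet}
D_{AF}=D_{A,F}+AD_F\,.
\end{equation}
Observe that the order of $D_{A,F}$ has a bound depending only on $A$.

The variational derivative $\frac{\delta f}{\delta u}\in\mc V^\ell$ has components $\sum_n(-\partial)^n\frac{\partial f}{\partial u_i^{(n)}}$. It vanishes on $\partial\mc V$, and the Leibniz rule gives
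\begin{equation}\label{eq:delta}
\frac{\delta}{\delta u}(\xi\cdot P)=D_\xi^*P+D_P^*\xi\,.
\end{equation}
A vector $\xi\in\mc V^\ell$ is \emph{closed} if $D_\xi=D_\xi^*$. Every variational derivative is closed: this is the classical Helmholtz identity, see \cite[Sec.1]{BDSK09}. The converse holds after enlarging $\mc V$.

\begin{lemma}\label{lem:exact}
There is a field of differential functions $\widetilde{\mc V}$ extending $\mc V$, such that every closed $\xi\in\mc V^\ell$ is the variational derivative of an element of $\widetilde{\mc V}$.
\end{lemma}
\begin{proof}
Take new variables $v_i^{(n)}$, with $\partial v_i^{(n)}=v_i^{(n+1)}$. Let $\widetilde{\mc V}$ be the field of fractions of the differential domain $\bigcup_M\mc V[[v_i^{(n)}\mid 1\le i\le\ell,\ n\le M]]$. Define
$$
\tau(f)=\sum_{k\ge0}\frac{X^kf}{k!}\quad(f\in\mc V)\,,\qquad\text{where }\ X=\sum_{i,n}v_i^{(n)}\frac{\partial}{\partial u_i^{(n)}}
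$$
and the $\partial/\partial u_i^{(n)}$ act on coefficients. Since they commute, $\tau(f)$ involves finitely many $v_i^{(n)}$, and $\partial\tau(f)/\partial v_i^{(n)}=\tau(\partial f/\partial u_i^{(n)})$. By \eqref{eq:comm} the derivation $X$ commutes with $\partial$, so $\tau$ is an embedding of differential fields. We identify $\mc V$ with $\tau(\mc V)$ and take the $\partial/\partial v_i^{(n)}$ as the partial derivatives of $\widetilde{\mc V}$. This makes $\widetilde{\mc V}$ a field of differential functions extending $\mc V$.

Let $\xi$ be closed, and let $\eta_k$ be the part of $\tau(\xi)$ of degree $k$ in the $v_i^{(n)}$. As $\partial$ preserves this degree, each $\eta_k$ is closed. By Euler's identity $D_{\eta_k}v=k\eta_k$, and $D_v=1$. So by \eqref{eq:delta} the variational derivative of $\eta_k\cdot v$ is $(k+1)\eta_k$, and that of $h=\sum_k\frac1{k+1}\eta_k\cdot v$ is $\tau(\xi)$.
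\end{proof}

\subsection{The Jacobi identity and the association relation}
\label{sec:2.2}

The definitions in this subsection are those of \cite{DSK12a,DSK12b}. An operator $H$ is \emph{rational} if it has a \emph{fractional decomposition} $H=AB^{-1}$, with $A,B$ differential and $B$ non-degenerate. Its $\lambda$-bracket has $\{{u_i}_\lambda u_j\}=H_{ji}(\lambda)$, and the triple brackets of generators are
\begin{equation}\label{eq:triple}
\begin{aligned}
\{{u_i}_\lambda\{{u_j}_\mu u_k\}\}
&=\sum_{l,n}\frac{\partial H_{kj}(\mu)}{\partial u_l^{(n)}}(\lambda+\partial)^nH_{li}(\lambda)\,,\\
\{{u_j}_\mu\{{u_i}_\lambda u_k\}\}
&=\sum_{l,n}\frac{\partial H_{ki}(\lambda)}{\partial u_l^{(n)}}(\mu+\partial)^nH_{lj}(\mu)\,,\\
\{\{{u_i}_\lambda u_j\}_{\lambda+\mu}u_k\}
&=\sum_{l,n}H_{kl}(\lambda+\mu+\partial)(-\lambda-\mu-\partial)^n\frac{\partial H_{ji}(\lambda)}{\partial u_l^{(n)}}\,.
\end{aligned}
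\end{equation}
Shifted arguments are always expanded in non-negative powers of $\partial$. The three series lie, respectively, in
$$
\mc V((\lambda^{-1}))((\mu^{-1}))\,,\qquad
\mc V((\mu^{-1}))((\lambda^{-1}))\,,\qquad
\mc V(((\lambda+\mu)^{-1}))((\lambda^{-1}))\,.
$$
The space $\mc V_{\lambda,\mu}=\mc V[[\lambda^{-1},\mu^{-1},(\lambda+\mu)^{-1}]][\lambda,\mu]$ embeds in these three spaces by geometric expansion in the regions $|\mu|>|\lambda|$, $|\lambda|>|\mu|$ and $|\lambda|>|\lambda+\mu|$. Call the embeddings $\iota_1,\iota_2,\iota_3$.

\begin{definition}\label{def:poisson}
A skewadjoint rational operator $H$ is a \emph{non-local Poisson structure} if it satisfies the \emph{Jacobi identity}: for all $i,j,k$, the series \eqref{eq:triple} equal $\iota_1Z_1,\iota_2Z_2,\iota_3Z_3$, where $Z_1-Z_2=Z_3$ in $\mc V_{\lambda,\mu}$. Two such structures are \emph{compatible} if all their $\mc C$-linear combinations are again non-local Poisson structures.
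\end{definition}

\begin{definition}\label{def:ass}
For $\xi,P\in\mc V^\ell$ we write $\xi\ass{H}P$, or $P\ass{H}\xi$, if $\xi=BF$ and $P=AF$ for some fractional decomposition $H=AB^{-1}$ and some $F\in\mc V^\ell$. We write $\tint h\ass{H}P$ if $\frac{\delta h}{\delta u}\ass{H}P$.
\end{definition}

Let $H=AB^{-1}$ be skewadjoint. Then $B^*H=-A^*$, so
\begin{equation}\label{eq:skew}
B^*A_1+A^*B_1=0\qquad\text{whenever }\ A_1=HB_1\,.
\end{equation}
Apply this to two fractional decompositions of $H$ and integrate by parts. We get
\begin{equation}\label{eq:isotropy}
\tint\xi\cdot Q=-\tint\eta\cdot P\qquad\text{if }\ \xi\ass{H}P\ \text{ and }\ \eta\ass{H}Q\,.
\end{equation}
If $\tint f\ass{H}P$ and $\tint g\ass{H}Q$, the Poisson bracket of the two functionals is $\{\tint f,\tint g\}_H=\tint P\cdot\frac{\delta g}{\delta u}$. By \eqref{eq:isotropy} it does not depend on the choice of $P$.

\subsection{The Lie derivative of a Poisson structure}
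\label{sec:2.3}

The \emph{Lie derivative} of an operator $H$ along $P\in\mc V^\ell$ is
$$
\mc L_PH=X_P(H)-D_PH-HD_P^*\,.
$$
It is $\mc C$-bilinear in $P$ and $H$.

\begin{proposition}\label{prop:lie}
If $H$ is a non-local Poisson structure and $\xi\ass{H}P$, then
$$
\mc L_PH=H(D_\xi^*-D_\xi)H\,.
$$
\end{proposition}
\begin{proof}
Let $H=AB^{-1}$ be a decomposition realizing the association. For a vector $F$ put
$$
\Theta_F=D_{A,F}-HD_{B,F}\,,\qquad
J(F)=X_{AF}(H)-\Theta_FH-H\Theta_F^*\,.
$$
If $\xi=BF$ and $P=AF$, then $\Theta_F=D_P-HD_\xi$ by \eqref{eq:frechet}, and hence $J(F)=\mc L_PH-H(D_\xi^*-D_\xi)H$. So it suffices to prove that $J$ vanishes identically. We shall see that the Jacobi identity says $J(F)=0$ for the formal vectors $F=B^{-1}(e_ie^{\lambda x})$, and that this is enough.

\smallskip
\emph{Step 1: formal exponentials.}
Let $\mc E$ be the $\mc V$-module $\mc V((\lambda^{-1}))$ with the derivation $\lambda+\partial$; one thinks of its elements as multiplied by $e^{\lambda x}$. A matrix pseudodifferential operator $Z$ with coefficients in $\mc E$ has an adjoint, and can be multiplied on either side by an operator $S$ over $\mc V$. Thus $\Theta_F$ and $J(F)$ make sense for $F\in\mc E^\ell$. We identify $Z$ with its symbol $Z(\lambda,\mu)$, a matrix over $\mc V((\lambda^{-1}))((\mu^{-1}))$. Then
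\begin{equation}\label{eq:ops}
\begin{gathered}
SZ=S(\lambda+\mu+\partial)Z(\lambda,\mu)\,,\qquad
ZS=Z(\lambda,\mu+\partial)S(\mu)\,,\\
Z^*=Z(\lambda,-\lambda-\mu-\partial)^t\,,
\end{gathered}
\end{equation}
where in the last formula $\partial$ acts on the coefficients of $Z$.

Formulas \eqref{eq:ops} also define operations on matrices over $\mc V_{\lambda,\mu}$. Indeed, in the Taylor expansion in $\partial$ the $r$-th term lowers the total degree in $\lambda,\mu$ by $r$. So each homogeneous component of the result is a finite sum of products of derivatives of rational functions. Geometric expansion respects products and derivatives. Therefore the two multiplications commute with $\iota_1,\iota_2,\iota_3$, and, since $*$ exchanges $\mu$ and $-\lambda-\mu$,
$$
(\iota_1Z)^*=\iota_1(Z^*)\,,\qquad(\iota_2Z)^*=\iota_3(Z^*)\,.
$$

\smallskip
\emph{Step 2: the Jacobi identity.}
Fix $i$, and let $F\in\mc E^\ell$ be the $i$-th column of the symbol of $B^{-1}$. In $\mc E^\ell$ we have $BF=e_i$ and $AF=H(\lambda)e_i$. The symbols of $D_{A,F}$ and $D_{B,F}$ are polynomial in $\mu$. Hence $D_{A,F}-HD_{B,F}$ defines a matrix $\Theta$ over $\mc V_{\lambda,\mu}$, and $\Theta_F=\iota_1\Theta$.

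For $G\in\mc E^\ell$, let $\widehat D_G$ be the matrix over $\mc V[\mu]((\lambda^{-1}))$ with $(k,l)$ entry $\sum_n\mu^n\,\partial G_k/\partial u_l^{(n)}$. Such matrices form a left module over the algebra of operators, by the first formula in \eqref{eq:ops} expanded for large $\lambda$. Applying \eqref{eq:frechet} to the coefficient of each power of $\lambda$ gives
$$
\widehat D_{AF}=D_{A,F}+A\widehat D_F\,,\qquad 0=D_{B,F}+B\widehat D_F\,.
$$
Subtract $H$ times the second equation from the first. The result is $\widehat D_{AF}=\iota_2\Theta$.

Now, by inspection, the three series \eqref{eq:triple} are the $(k,j)$ entries of
$$
X_{AF}(H)\,,\qquad
\widehat D_{AF}\,H=\iota_2(\Theta H)\,,\qquad
H\,\widehat D_{AF}^{\,*}=\iota_3(H\Theta^*)\,.
$$
So the Jacobi identity gives $X_{AF}(H)=\iota_1(\Theta H+H\Theta^*)$, that is, $J(F)=0$.

\smallskip
\emph{Step 3: arbitrary $F$.}
Fix a matrix entry and a power of $\partial$. The corresponding coefficient of $J(F)$ is a finite $\mc V$-linear combination of derivatives of the $F_j$. It thus equals $LF$ for a row $L$ with entries in $\mc V[\partial]$. The row $L$ is computed by the Leibniz rule alone, so it is the same for $F\in\mc V^\ell$ and for $F\in\mc E^\ell$. For the vector $F$ of Step 2, $LF$ is the $i$-th entry of the symbol of $LB^{-1}$. Hence $LB^{-1}=0$, and $L=0$.
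\end{proof}

The next lemma will take care of the commutators.

\begin{lemma}\label{lem:bracket}
Let $H=AB^{-1}$ be skewadjoint, and let $\xi\ass{H}Q$ with $\xi$ closed. If $P\in\mc V^\ell$ satisfies $\mc L_PH=0$ and $\tint\xi\cdot P=0$, then $B^*[P,Q]=0$.
\end{lemma}
\begin{proof}
Write $\xi=B_1F$ and $Q=A_1F$, where $H=A_1B_1^{-1}$. The differential operators
$$
A_2=X_P(A_1)-D_PA_1\,,\qquad B_2=X_P(B_1)+D_P^*B_1
$$
satisfy $A_2-HB_2=(\mc L_PH)B_1=0$. We have
\begin{align*}
[P,Q]&=X_P(Q)-D_PQ=A_2F+A_1X_P(F)\,,\\
0=\frac{\delta}{\delta u}(\xi\cdot P)&=X_P(\xi)+D_P^*\xi=B_2F+B_1X_P(F)\,,
\end{align*}
where the second line uses \eqref{eq:delta} and $D_\xi^*=D_\xi$. Apply $B^*$ to the first line and $A^*$ to the second, and add. The right-hand side vanishes by \eqref{eq:skew}.
\end{proof}

\section{The Lenard-Magri scheme of integrability}
\label{sec:3}

\subsection{Preliminary lemmas}
\label{sec:3.1}

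\begin{lemma}\label{lem:lenard}
Let $H$ and $K$ be skewadjoint rational operators. In any finite or infinite sequence $P_0\ass{K}\xi_0\ass{H}P_1\ass{K}\xi_1\ass{H}\cdots$, every $\xi_m$ is orthogonal to every $P_n$.
\end{lemma}
\begin{proof}
Put $a_{m,n}=\tint\xi_m\cdot P_n$. By \eqref{eq:isotropy} for $K$ and for $H$, we have $a_{m,n}=-a_{n,m}$ and $a_{m,n+1}=-a_{n,m+1}$ whenever both sides are defined. So $a_{m,m}=a_{m,m+1}=0$, and $a_{m,n}=-a_{n-1,m+1}=a_{m+1,n-1}$ for $n\ge m+2$. Induction on $n-m$ settles the case $n\ge m$, and skewsymmetry gives the rest.
\end{proof}

The following two lemmas serve to bring $H$ and $K$ to a common denominator.

\begin{lemma}\label{lem:perp}
For any $w_1,\dots,w_r\in\mc V^\ell$ there is a non-degenerate differential operator $\Pi$ with $\im\Pi=\{w_1,\dots,w_r\}^\perp$ and $\Ker\Pi^*=\Span_{\mc C}\{w_1,\dots,w_r\}$.
\end{lemma}
\begin{proof}
Let $r=1$. If $w_1=0$, take $\Pi=1$. Otherwise choose $g\in GL_\ell(\mc V)$ with $g^tw_1=e_1$. Then $gG\perp w_1$ if and only if $G_1\in\partial\mc V$, and $\Pi=g\diag(\partial,1,\dots,1)$ has both properties. For $r>1$, take $\Pi_1$ for $w_1$ and, by induction, $\Pi_2$ for $\Pi_1^*w_2,\dots,\Pi_1^*w_r$. Then $\Pi=\Pi_1\Pi_2$ has the required image, since $\Pi_1G\perp w_j$ if and only if $G\perp\Pi_1^*w_j$. Its adjoint $\Pi_2^*\Pi_1^*$ has the required kernel, since $\Ker\Pi_1^*=\mc Cw_1$.
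\end{proof}

\begin{lemma}\label{lem:divide}
Let $B$ and $T$ be differential operators, with $B$ non-degenerate. If $\im T\subset\im B$, then $B^{-1}T$ is a differential operator.
\end{lemma}
\begin{proof}
Write $S=B^{-1}T=\sum_{s\le d}S_s\partial^s$ with $d\ge0$. Fix $t<0$ and $j$; we show that $S_te_j=0$. Put $y=u_1$ and $G=\frac12(y^{(M)})^2e_j$, where $M$ will be large. By hypothesis $TG=BF$ for some $F\in\mc V^\ell$. By \eqref{eq:frechet},
$$
D_F=SD_G+B^{-1}(D_{T,G}-D_{B,F})\,.
$$
The last term has order at most some $c$ which depends only on $B$ and $T$. The first column of $D_G$ is $e_jy^{(M)}\partial^M$. Comparing first columns, we obtain
\begin{equation}\label{eq:coeff}
\frac{\partial F}{\partial y^{(n)}}
=\sum_{\substack{s\le d,\ r\ge0\\ M+s-r=n}}\binom sr\,y^{(M+r)}S_se_j
\qquad\text{for }n>c\,.
\end{equation}
Let $m=M+d+1$ and $n=M+t-d-1$. Choose $M$ so large that $n>\max(c,0)$, and that the finitely many $S_s$ with $s\ge t-d-1$ do not depend on $y^{(m)}$. With $m$ in place of $n$ the sum in \eqref{eq:coeff} is empty, so $\partial F/\partial y^{(m)}=0$. As partial derivatives commute, \eqref{eq:coeff} now gives
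$$
0=\frac{\partial}{\partial y^{(m)}}\frac{\partial F}{\partial y^{(n)}}=\binom t{d+1}S_te_j\,.
$$
The binomial coefficient is non-zero because $t<0$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $H=AB^{-1}$ and $K$ be rational operators, and let $U\subset\mc V^\ell$ be a finite set with $U^\perp\subset\im B$. If $\xi\ass{K}P$ and $\xi\in U^\perp$, then there is $Q\in\mc V^\ell$ such that
$$
\xi\ass{H}Q\qquad\text{and}\qquad\xi\ass{H+K}P+Q\,.
$$
\end{lemma}
\begin{proof}
Write $\xi=B_1G$ and $P=A_1G$, where $K=A_1B_1^{-1}$. By Lemma \ref{lem:perp} there is a non-degenerate $\Pi$ with
$$
\im\Pi=(B_1^*U)^\perp=\{E\in\mc V^\ell\mid B_1E\in U^\perp\}\,.
$$
In particular $G=\Pi F$ for some $F\in\mc V^\ell$. The operator $T=B_1\Pi$ is non-degenerate, and $\im T\subset U^\perp\subset\im B$. By Lemma \ref{lem:divide}, $HT=A(B^{-1}T)$ is differential. So is $KT=A_1\Pi$. Thus
$$
H=(HT)T^{-1}\,,\qquad H+K=(HT+KT)T^{-1}
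$$
are fractional decompositions. Since $\xi=TF$ and $P=(KT)F$, we can take $Q=(HT)F$.
\end{proof}

\subsection{The main theorem}
\label{sec:3.2}

\begin{theorem}[De Sole and Kac]\label{thm:main}
Let $H=AB^{-1}$ and $K=CD^{-1}$ be fractional decompositions of two compatible non-local Poisson structures on $\mc V$, with $K$ non-degenerate. Let $N\ge0$. Suppose that $h_0,\dots,h_N\in\mc V$ and $P_0,\dots,P_N\in\mc V^\ell$ satisfy
\begin{equation}\label{eq:chain}
\tint h_{n-1}\ass{H}P_n\ass{K}\tint h_n
\end{equation}
for $0\le n\le N$, where $h_{-1}=0$, and that
\begin{equation}\label{eq:orth}
\Big(\Span_{\mc C}\Big\{\frac{\delta h_n}{\delta u}\Big\}_{n=0}^N\Big)^\perp\subset\im C\,,\qquad
\big(\Span_{\mc C}\{P_n\}_{n=0}^N\big)^\perp\subset\im B\,.
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(a)]
There are a field of differential functions $\widetilde{\mc V}$ extending $\mc V$ and, for $n>N$, elements $h_n\in\widetilde{\mc V}$ and $P_n\in\mc V^\ell$ with $\frac{\delta h_n}{\delta u}\in\mc V^\ell$, such that \eqref{eq:chain} holds for all $n\in\mb Z_+$.
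\item[(b)]
For all $m,n\in\mb Z_+$,
$$
\{\tint h_m,\tint h_n\}_H=\{\tint h_m,\tint h_n\}_K=0\,,\qquad
[P_m,P_n]\in\Ker B^*\cap\Ker D^*\,.
$$
\item[(c)]
If $\Ker B^*\cap\Ker D^*=0$, the Hamiltonian equations $\frac{du}{dt_n}=P_n$ are compatible, and each $\tint h_m$ is an integral of motion of all of them. If moreover the $\tint h_n$ and the $P_n$ span infinite-dimensional spaces over the constants, these equations form an integrable hierarchy.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Put $\xi_m=\frac{\delta h_m}{\delta u}$ for $-1\le m\le N$. These vectors are closed. Suppose, for some $n\ge N$, that we have $P_0,\dots,P_n$ and closed $\xi_{-1},\dots,\xi_n$ in $\mc V^\ell$ with
$$
\xi_{m-1}\ass{H}P_m\ass{K}\xi_m\qquad(0\le m\le n)\,.
$$
By Lemma \ref{lem:lenard}, $\xi_n$ is orthogonal to $U=\{P_0,\dots,P_N\}$. By the second condition in \eqref{eq:orth} and Lemma \ref{lem:sum}, there is $P_{n+1}\in\mc V^\ell$ with
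$$
\xi_n\ass{H}P_{n+1}\,,\qquad\xi_n\ass{H+K}P_n+P_{n+1}\,.
$$
By Lemma \ref{lem:lenard} again, $P_{n+1}$ is orthogonal to $\xi_0,\dots,\xi_N$. The first condition in \eqref{eq:orth} gives $P_{n+1}=CG$ with $G\in\mc V^\ell$. Put $\xi_{n+1}=DG$, so that $P_{n+1}\ass{K}\xi_{n+1}$.

We claim that $\xi_{n+1}$ is closed. By bilinearity,
$$
\mc L_{P_{n+1}}K=\mc L_{P_n+P_{n+1}}(H+K)-\mc L_{P_{n+1}}H-\mc L_{P_n}K-\mc L_{P_n}H\,.
$$
By Proposition \ref{prop:lie}, the first three terms on the right vanish because $\xi_n$ is closed, and the fourth because $\xi_{n-1}$ is closed. By the same proposition the left side is $K(D_{\xi_{n+1}}^*-D_{\xi_{n+1}})K$. Since $K$ is invertible, the claim follows.

Induction yields $P_n$ and closed $\xi_n$ in $\mc V^\ell$ for all $n$. Lemma \ref{lem:exact} provides $h_n\in\widetilde{\mc V}$ with $\frac{\delta h_n}{\delta u}=\xi_n$ for $n>N$. The operators $H$ and $K$ remain compatible Poisson structures over $\widetilde{\mc V}$, as the series \eqref{eq:triple} do not change.

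(b) The two Poisson brackets equal $\tint P_{m+1}\cdot\xi_n$ and $\tint P_m\cdot\xi_n$, which vanish by Lemma \ref{lem:lenard}. By Proposition \ref{prop:lie} we have $\mc L_{P_m}H=\mc L_{P_m}K=0$, and $P_m$ is orthogonal to $\xi_{n-1}$ and $\xi_n$. Lemma \ref{lem:bracket}, applied to $\xi_{n-1}\ass{H}P_n$ and to $\xi_n\ass{K}P_n$, gives $B^*[P_m,P_n]=0$ and $D^*[P_m,P_n]=0$.

(c) By (b) the $P_n$ commute, and $\frac{d}{dt_n}\tint h_m=\tint P_n\cdot\xi_m=0$. We thus have functionals in involution, associated to commuting vector fields. Together with the infinite-dimensionality of both spans, this is the definition of integrability in \cite[Sec.2.2]{DSK12b}.
\end{proof}

\subsection{The role of the orthogonality conditions}
\label{sec:3.3}

The following remarks are not needed for the theorem.

\begin{remark}
The proof made a particular choice of $P_{n+1}$, but under \eqref{eq:orth} any choice works. Suppose that $\xi_n\ass{H}Q$. By \eqref{eq:skew}, $B^*Q=-A^*\xi_n=B^*P_{n+1}$. Let $\Pi$ be the operator of Lemma \ref{lem:perp} for $P_0,\dots,P_N$. By Lemma \ref{lem:divide}, $\Pi=BS$ with $S$ differential. Hence
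$$
Q-P_{n+1}\in\Ker B^*\subset\Ker\Pi^*=\Span_{\mc C}\{P_0,\dots,P_N\}\,,
$$
and so $\mc L_QK=0$. A vector $\xi$ with $Q\ass{K}\xi$ exists as before, and every such $\xi$ is closed by Proposition \ref{prop:lie}. The induction can therefore continue from $Q$ and $\xi$.
\end{remark}

\begin{remark}
For local structures with $K$ non-degenerate, if $\xi_{n-1}$ and $\xi_n$ are closed then so is $\xi_{n+1}$, without any orthogonality condition \cite[Sec.7.3]{Olv93}. For non-local structures this is false. In two variables $u,w$ consider
$$
H_f=\begin{pmatrix}0&f\partial^{-1}\\ \partial^{-1}\circ f&0\end{pmatrix},
\qquad f=\alpha+\beta u\,,\quad\alpha,\beta\in\mc C\,.
$$
This operator is skewadjoint. The terms $Z_1,Z_2,Z_3$ of its Jacobi identity vanish, except for the following:
\begin{align*}
(w,w,u):&\quad Z_1=Z_2=\beta\lambda^{-1}\mu^{-1}f\,,\\
(w,u,w):&\quad Z_1=Z_3=\beta\lambda^{-1}(\lambda+\mu+\partial)^{-1}f\,,\\
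(u,w,w):&\quad Z_2=-Z_3=\beta\mu^{-1}(\lambda+\mu+\partial)^{-1}f\,.
\end{align*}
So $H=H_u$ and $K=H_1$ are compatible non-local Poisson structures, and $K$ is non-degenerate. The decompositions
$$
H=\begin{pmatrix}0&u\\1&0\end{pmatrix}\begin{pmatrix}u^{-1}\partial&0\\0&\partial\end{pmatrix}^{-1},
\qquad
K=\begin{pmatrix}0&\partial\\ \partial&0\end{pmatrix}^{-1}
$$
give the sequence
$$
0\ass{H}0\ass{K}0\ass{H}\begin{pmatrix}u\\0\end{pmatrix}\ass{K}\begin{pmatrix}0\\u'\end{pmatrix}.
$$
Here $\xi_{-1}=\xi_0=0$ are closed, but $\xi_1=(0,u')^t$ is not. What fails is the relation $\xi_0\ass{H+K}P_0+P_1$, which Lemma \ref{lem:sum} supplies under the hypotheses of the theorem.
\end{remark}

\begin{thebibliography}{BDSK09}

\bibitem[BDSK09]{BDSK09}
A. Barakat, A. De Sole, V.G. Kac,
\emph{Poisson vertex algebras in the theory of Hamiltonian equations},
Jpn. J. Math. \textbf{4} (2009), 141--252.

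\bibitem[Car17]{Car17}
S. Carpentier,
\emph{A sufficient condition for a rational differential operator to generate an integrable system},
Jpn. J. Math. \textbf{12} (2017); arXiv:1605.03472.

\bibitem[CDSK14]{CDSK14}
S. Carpentier, A. De Sole, V.G. Kac,
\emph{Rational matrix pseudodifferential operators},
Selecta Math. (N.S.) \textbf{20} (2014), 403--419.

\bibitem[CMW18]{CMW18}
S. Carpentier, A.V. Mikhailov, J.P. Wang,
\emph{PreHamiltonian and Hamiltonian operators for differential-difference equations},
arXiv:1808.02957.

\bibitem[DSK12a]{DSK12a}
A. De Sole, V.G. Kac,
\emph{Non-local Hamiltonian structures and applications to the theory of integrable systems I},
arXiv:1210.1688.

\bibitem[DSK12b]{DSK12b}
A. De Sole, V.G. Kac,
\emph{Non-local Poisson structures and applications to the theory of integrable systems II},
arXiv:1211.2391.

\bibitem[DSK13]{DSK13}
A. De Sole, V.G. Kac,
\emph{Non-local Poisson structures and applications to the theory of integrable systems},
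Jpn. J. Math. \textbf{8} (2013), 233--347; arXiv:1302.0148.

\bibitem[Dor93]{Dor93}
I. Dorfman,
\emph{Dirac structures and integrability of nonlinear evolution equations},
Wiley, Chichester, 1993.

\bibitem[Mag78]{Mag78}
F. Magri,
\emph{A simple model of the integrable Hamiltonian equation},
J. Math. Phys. \textbf{19} (1978), 1156--1162.

\bibitem[Olv93]{Olv93}
P.J. Olver,
\emph{Applications of Lie groups to differential equations},
2nd ed., Springer, New York, 1993.

\bibitem[Wan09]{Wan09}
J.P. Wang,
\emph{Lenard scheme for two dimensional periodic Volterra chain},
J. Math. Phys. \textbf{50} (2009); arXiv:0809.3899.

\end{thebibliography}

\end{document}
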